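\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\sol}{{\operatorname{sol}}}
\newcommand{\sep}{{\operatorname{sep}}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\charic}{\operatorname{char}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\kt}{\widetilde{k}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\isom}{\cong}

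\newenvironment{Proof}{\par\noindent{\sc Proof:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\newenvironment{ProofOf}[1]{\par\noindent{\sc Proof of #1:}}%
                      {\hspace*{\fill}\nobreak$\Box$\par\medskip}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Remarks}[Proposition]{Remarks}

\begin{document}

\title[Accessory irrationalities and the 27 lines]%
{Accessory irrationalities and\\the twenty-seven lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no adjunction of radicals reduces the equation of the
27 lines on the general cubic surface to an equation with one parameter.
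This remains true if we allow all auxiliary equations whose Galois groups
do not involve $A_5$. For radicals, the same conclusion holds for the
generic equation of every finite non-abelian simple group, with the possible
exception of the groups of Lie rank one and six others.
\end{abstract}

\maketitle

\section*{Introduction}

The lines on the general cubic surface are given by an equation of
degree~$27$, whose Galois group is the Weyl group $W$ of type $E_6$.
There is an exact sequence
$$ 1 \to W^+ \to W \to \{\pm 1\} \to 1 $$
in which $W^+$ is simple of order $25920$. So the equation cannot be
solved by radicals. The resolvent problem asks how far it can be
simplified by them. We are free to adjoin radicals, including ones that do
not lie in the splitting field (Klein's ``accessory irrationalities''),
and we then look for an equivalent equation depending on as few
parameters as possible.

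For the general quintic one parameter is enough. Our aim is to prove that
this is not so for the 27 lines. We say that a finite group
{\em involves} $A_5$ if one of its subgroups has $A_5$ as a quotient.

\begin{Theorem}
\label{thmA}
No line on the general cubic surface over $\C$ can be obtained from the
coefficients of the surface in the following three stages. \\
(i) Solve any tower of equations whose Galois groups do not involve $A_5$. \\
(ii) Evaluate any number of arbitrary algebraic functions of one variable,
at arguments found in stage (i). \\
(iii) Solve a further tower of equations as in stage (i). \\
In particular the equation of the 27 lines cannot be reduced to one
parameter by adjoining radicals.
\end{Theorem}

There is no restriction on the degrees of the equations or on the lengths
of the towers. Besides radicals they may contain, for instance, the modular
equations of prime level $\ell \equiv \pm 2 \pmod{5}$.

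Our proof uses only one feature of the group $W^+$, and most simple groups
share it. By a {\em generic equation} for a finite group $G$ we mean the
extension $\C(V)/\C(V)^G$, where $V$ is a faithful representation of $G$.

\begin{Theorem}
\label{thmB}
Let $G$ be a finite non-abelian simple group. If a generic equation for $G$
can be reduced to one parameter by adjoining radicals, then $G$ is
isomorphic to $\PSL_2(q)$, $\PSU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$ for some
$q$, or to one of
$$ A_7, \quad \PSL_3(3), \quad {}^2F_4(2)', \quad M_{11}, \quad M_{12},
\quad J_1. $$
\end{Theorem}

We recall some of the history, and then describe the method.

The group of the 27 lines was studied by Jordan \cite{Jordan}. Klein
\cite{Klein} proposed reducing their equation to the trisection of the periods
of hyperelliptic functions of genus~$2$, a problem with three parameters,
and Burkhardt \cite{Burkhardt} carried this out. Farb and Wolfson \cite{FW1}
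give a modern account. They conjecture that three variables are needed even
when algebraic functions may be composed without restriction, in other words
that the resolvent degree is~$3$.

If no accessory irrationalities are allowed then the least number of
parameters is the essential dimension of Buhler and Reichstein \cite{BR}.
The essential dimension of $W$ is $4$; see \cite{DR}. Many lower bounds of this
kind survive accessory irrationalities of degree prime to a fixed prime.
This is true of those coming from fixed points of abelian $p$-subgroups
\cite{RY}, and of those obtained by Farb, Kisin and Wolfson \cite{FKW1} using
reduction modulo $p$. But these obstructions are carried by $p$-subgroups,
and an equation whose group is a $p$-group is itself solvable by radicals.
Essential dimension relative to a general class of accessory irrationalities
is defined in \cite{FKW2}. The closest earlier work is that of Farb and
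Wolfson \cite{FW2}, who show for various groups that an accessory equation
of suitably small degree does not permit a reduction to one parameter; see
also \cite{Shukla}. We know of no published lower bound greater than $1$ for
the 27 lines that allows solvable extensions of unbounded degree.

We study how the Galois group acts on the absolute values of the splitting
field that extend a $p$-adic absolute value on $\C$. For the 27 lines we
take $p=2$. The argument has three parts.

\medskip

\paragraph{\bf A path of absolute values} We construct a path along which
the decomposition groups all contain a fixed perfect group $H$. At one end
the decomposition group is the whole of $G$. At the other end the inertia
group contains a $p$-group on which $H$ acts non-trivially.

\medskip

\paragraph{\bf Lifting the path} Radicals can remove tame inertia, and they
can remove a good deal of wild inertia. However they cannot remove $H$ from the
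decomposition group, and so they cannot remove the commutators of $H$ with
inertia. The features of our path therefore persist on a connected set lying
above it.

\medskip

\paragraph{\bf Restricting to a curve} On a function field in one variable,
the absolute values with non-solvable decomposition group form a totally
disconnected set. A reduction to one parameter would thus identify the two
ends of the path. We would obtain a non-trivial inertia group that is normal
in $G$, and this is absurd.

\medskip

The space of absolute values we use is that of Berkovich \cite{Berkovich},
and our path is a segment in the space of norms of Goldman and Iwahori
\cite{GI}. The observation that a non-solvable decomposition group survives
solvable extensions underlies P\'al's construction \cite{Pal} of curves
without solvable points.

We do not prove the conjecture of Farb and Wolfson, and we obtain no lower
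bound for the resolvent degree: the functions in stage (ii) of
Theorem~\ref{thmA} may not be substituted into one another.
We show that the number of parameters needed for the 27 lines, after adjoining
radicals, is $2$ or $3$, but we do not decide between these values.
For the generic equation of $W^+$ in characteristic $2$ we show that the
answer is exactly $2$.

In \S\ref{accessory} we restate the problem in terms of fields. The facts we
need about absolute values are proved in \S\ref{absvals}. In \S\ref{generic}
we construct the path and prove Theorem~\ref{thmB}. We return to cubic
surfaces in \S\ref{cubics}.

\section{Accessory irrationalities}
\label{accessory}

Let $k$ be an algebraically closed field. Apart from residue fields,
all our fields contain $k$. Automorphisms fix $k$, and transcendence degrees
are taken over $k$. We write $K^\sep$ for a separable closure of $K$.

\begin{Definition}
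A class $\CC$ of finite groups is {\em admissible} if it contains the cyclic
groups and is closed under taking subgroups, quotients and extensions.
A {\em $\CC$-extension} is a finite Galois extension with group in $\CC$.
We write $K^\CC \subset K^\sep$ for the union of all $\CC$-extensions of $K$.
\end{Definition}

The solvable groups form an admissible class, which we denote by $\sol$.
Since $A_5$ is simple, the groups not involving $A_5$ form another.
Any tower of $\CC$-extensions starting at $K$ is contained in $K^\CC$.
From now on $\CC$ is an admissible class.

\begin{Definition}
\label{defed}
Let $E/K$ be a finite Galois extension. Then $\ed_\CC(E/K)$ is the least $d$
with the following property: for some $\CC$-extension $L/K$, the field $EL$ is
the splitting field of a separable polynomial over $L$ whose coefficients
generate a field of transcendence degree at most $d$.
\end{Definition}

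Over $\C$, to say that $E/K$ can be reduced to $d$ parameters by adjoining
radicals is to say that $\ed_\sol(E/K) \le d$. The three stages of
Theorem~\ref{thmA} correspond to the next definition.

\begin{Definition}
For $t \in K^\CC$ let $\Omega_t$ be the field of all elements of $K^\sep$ that
are algebraic over $k(t)$. Let $\Omega$ be the compositum of the $\Omega_t$
for $t \in K^\CC$. We put $K^\dagger = \Omega^\CC$.
\end{Definition}

\begin{Remarks}
\label{formal}
(i) We have $K^\CC \subset \Omega \subset K^\dagger$, and each of these fields
is Galois over $K$. \\
(ii) If $K_0 \subset K$, and we choose $K_0^\sep \subset K^\sep$, then
$K_0^\dagger \subset K^\dagger$. \\
(iii) If $\ed_\CC(E/K) \le 1$ then $E \subset K^\dagger$.
\end{Remarks}

Suppose that $G = \Gal(E/K)$ is simple and does not belong to $\CC$. In
particular $G$ is non-abelian. If $L/K$ is a $\CC$-extension with group $S$,
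then $E \cap L = K$, and we identify
$$ \Gal(EL/K) = G \times S, \qquad \Gal(EL/L) = G, \qquad \Gal(EL/E) = S. $$

\begin{Lemma}
\label{reduction}
Let $E/K$ be a Galois extension whose group $G$ is simple and not in $\CC$.
If $E \subset K^\dagger$ then there is a $\CC$-extension $L/K$, and a
$G$-stable subfield $F \subset EL$ of transcendence degree at most $1$,
such that $G$ acts faithfully on $F$.
\end{Lemma}
\begin{Proof}
Let $\CG = \Gal(K^\sep/K^\CC)$. The restriction map $\rho : \CG \to G$ is
surjective. Each field $\Omega_t$ is stable under $\CG$, and so the subgroup
$N_t$ fixing it pointwise is closed and normal. The group
$$ \rho( \cap_t N_t) = \Gal(E\Omega/\Omega) $$
is normal in $G$, and belongs to $\CC$ since $E \subset \Omega^\CC$. It is
therefore trivial.

If $N$ and $N'$ are normal subgroups of $\CG$ that map onto $G$, then
$\rho(N \cap N') \supset \rho([N,N']) = G$. So if every $N_t$ mapped onto $G$,
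the same would be true of every finite intersection of the $N_t$, and by
compactness of $\cap_t N_t$. Since $G$ is simple we conclude that
$N_t \subset \ker \rho$ for some $t$.

Now $\CG/N_t$ is the Galois group of $\Omega_t$ over $\Omega_t \cap K^\CC$.
Its quotient $G$ acts faithfully on the subfield fixed by $\ker \rho$, which is
$\Omega_t \cap E K^\CC$. We pick an element of this subfield with trivial
stabiliser in $G$, and let $F$ be generated by its orbit. Then $F \subset EL$
for some $\CC$-extension $L/K$.
\end{Proof}

\section{Spaces of absolute values}
\label{absvals}

Let $p$ be a prime, and assume that $\charic(k)$ is $0$ or $p$. We fix a
non-archimedean absolute value on $k$ with residue characteristic $p$ and
with
$$ |k^\times| \subset p^\Q. $$
If $\charic(k)=p$ we use the trivial absolute value. If $\charic(k)=0$ we extend
the $p$-adic absolute value on $\Q$, first by the Gauss norm to the field
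generated by a transcendence basis, and then in any way to $k$. We write
$\CO$ for the valuation ring and $\kt$ for the residue field. The latter is
algebraically closed.

\subsection{Decomposition and inertia groups}

\begin{Definition}
(i) For a field $F$, let $\CV(F)$ be the set of non-archimedean absolute values
$|\cdot|_v$ on $F$ that extend the one on $k$. We give it the weakest topology
for which the functions $v \mapsto |f|_v$, for $f \in F$, are continuous.
The residue field of $v$ is denoted $\kappa(v)$. \\
(ii) If a finite group $G$ acts faithfully on $F$, then the
decomposition group $D_G(v)$ is the stabiliser of $v$, and the inertia group
$I_G(v)$ is the kernel of the action of $D_G(v)$ on $\kappa(v)$.
\end{Definition}

We use the following standard facts, for which see \cite{Neukirch},
Chap.~II, (8.1), (9.1) and (9.9). Let $F'/F$ be a finite Galois extension
with group $S$. Then every $v \in \CV(F)$ extends to some $w \in \CV(F')$,
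the group $S$ permutes these extensions transitively, and the map
\begin{equation}
\label{resonto}
D_S(w) \to \Aut(\kappa(w)/\kappa(v))
\end{equation}
is surjective. The next lemma is equally well known.

\begin{Lemma}
\label{inertiasolv}
The inertia group $I_G(v)$ is a solvable normal subgroup of $D_G(v)$.
\end{Lemma}
\begin{Proof}
It is normal by definition. For $g \in I_G(v)$ and $f \in F^\times$ let
$\theta_g(f) \in \kappa(v)^\times$ be the residue of $g(f)/f$. Then
$\theta_{gh} = \theta_g \theta_h$, and so it is enough to show that the
kernel of $g \mapsto \theta_g$ is a $p$-group. Let $g$ be an element of this
kernel with prime order $\ell$. We choose $x \in F$ with $f = g(x) - x$
non-zero. Reducing the identity $\sum_{i=0}^{\ell-1} g^i(f)/f = 0$ gives
$\ell = 0$ in $\kappa(v)$. Hence $\ell = p$.
\end{Proof}

\subsection{Fields of transcendence degree one}

We need only a weak form of Berkovich's classification of the points on a
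curve.

\begin{Lemma}
\label{curves}
Let a finite group $G$ act faithfully on a field $F$ of transcendence degree
at most $1$. Then every connected subset of
$$ \{ \, u \in \CV(F) \mid D_G(u) \text{ is not solvable} \, \} $$
has at most one element.
\end{Lemma}
\begin{Proof}
Let $u$ belong to this set. By Lemma~\ref{inertiasolv} the group $D_G(u)$ acts
non-trivially on $\kappa(u)$, and so $\kappa(u) \not= \kt$. We choose $t \in F$
with $|t|_u = 1$ whose residue is not in $\kt$. Then $|t-a|_u = \max(1,|a|)$
for all $a \in k$. Since $k$ is algebraically closed it follows that
$|k(t)^\times|_u \subset p^\Q$.

Each $f \in F^\times$ satisfies a non-trivial equation $\sum c_i f^i = 0$ with
$c_i \in k(t)$. Two of its non-zero terms have the same absolute value, and
therefore $|f|_u \in p^\Q$. Thus on a connected subset each of the continuous
functions $u \mapsto |f|_u$ has countable image, and so is constant.
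\end{Proof}

\subsection{Passing to an accessory extension}

\begin{Lemma}
\label{lifting}
Let $E'/E$ be a finite Galois extension, $T$ a compact interval, and
$r \mapsto v_r$ a continuous map $T \to \CV(E)$. Then there is a connected
subset of $\CV(E')$ consisting of extensions of the $v_r$, and containing at
least one extension of each $v_r$.
\end{Lemma}
\begin{Proof}
Let $S = \Gal(E'/E)$. We put
$$ X = \{ \, (r,w) \in T \times \CV(E') \mid w \text{ extends } v_r \, \} $$
and write $\pi : X \to T$ for the projection. The group $S$ acts on $X$ by
homeomorphisms, and each fibre of $\pi$ is a single orbit.

If $f \in E'$ satisfies $f^m + c_1 f^{m-1} + \ldots + c_m = 0$ with
$c_i \in E$, then for all $(r,w) \in X$ we have
$$ |f|_w \le B_f, \qquad \text{where } \,
B_f = \max_{1 \le i \le m} \, \max_{s \in T} \, |c_i|_{v_s}^{1/i}. $$
So $X$ is a subspace of $T \times \prod_f [0,B_f]$. It is cut out by the
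conditions that $w$ is multiplicative, is ultrametric, and agrees with $v_r$
on $E$. (These imply that $|f|_w \not= 0$ for $f \not= 0$.) The conditions
are closed, and so $X$ is compact and Hausdorff.

Let $U \subset X$ be non-empty, open and closed. The union $U'$ of its
$S$-translates is open and closed, and is a union of fibres. Hence $T$ is the
disjoint union of the closed sets $\pi(U')$ and $\pi(X \setminus U')$. It follows
that $\pi(U) = \pi(U') = T$.

Finally let $Y$ be a connected component of $X$. Since $X$ is compact and
Hausdorff, $Y$ is the intersection of the open and closed sets containing it.
Every finite intersection of these sets meets every fibre of $\pi$. The fibres
are finite, and so $Y$ meets every fibre. The image of $Y$ in $\CV(E')$ has the
required properties.
\end{Proof}

The following lemma is the reason that the degree of the accessory extension
plays no role.

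\begin{Lemma}
\label{survive}
Let $E/K$ be a Galois extension whose group $G$ is simple and not in $\CC$,
and let $L/K$ be a $\CC$-extension. Let $w \in \CV(EL)$ extend
$v \in \CV(E)$. If $H \subset D_G(v)$ is a subgroup with no non-trivial
quotient in $\CC$, then
$$ H \subset D_G(w) \qquad \text{ and } \qquad
[I_G(v),H] \subset I_G(w). $$
\end{Lemma}
\begin{Proof}
Let $S = \Gal(L/K)$ and $\Gamma = G \times S$. Since $S$ is transitive on the
extensions of $v$, the projection $D_\Gamma(w) \to D_G(v)$ is surjective.
Let $\widetilde{H} \subset H \times S$ be the inverse image of $H$. Then
$$ N = \{ \, h \in H \mid (h,1) \in \widetilde{H} \, \} $$
is normal in $H$, and $H/N$ is a quotient of the image of $\widetilde{H}$ in
$S$. Hence $H/N$ belongs to $\CC$, and so $N=H$. This is the first
inclusion.

Now let $m \in I_G(v)$. Any lift of $m$ to $D_\Gamma(w)$ acts on $\kappa(w)$ by
an automorphism fixing $\kappa(v)$. By the surjectivity of~(\ref{resonto}) we
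may adjust the lift by an element of $D_S(w)$, to obtain
$(m,s) \in I_\Gamma(w)$. For $h \in H$ we have just seen that
$(h,1) \in D_\Gamma(w)$. Since $I_\Gamma(w)$ is normal in $D_\Gamma(w)$, it
contains the commutator
$$ [(m,s),(h,1)] = ([m,h],1). $$
This is the second inclusion.
\end{Proof}

\section{Generic equations}
\label{generic}

We keep the assumptions on $k$ and $p$ made in \S\ref{absvals}. Let $V$ be a
faithful finite dimensional representation over $k$ of a finite group $G$.
We put $E = k(V)$ and $K = E^G$.

\subsection{A path of absolute values}

\begin{Lemma}
\label{path}
Let $M \subset G$ be a $p$-subgroup, and $H \subset G$ a subgroup
normalising $M$. Then there exist $0 < r_0 < 1$ and a continuous map
$[r_0,1] \to \CV(E) \, ; \, r \mapsto v_r$ such that \\
(i) $H \subset D_G(v_r)$ for all $r$, \\
(ii) $D_G(v_1) = G$, \\
(iii) $M \subset I_G(v_r)$ for all $r<1$.
\end{Lemma}
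\begin{Proof}
Let $\Lambda \subset V^*$ be the $\CO$-module generated by the $G$-translates
of a basis. It is finitely generated and torsion free over a valuation ring,
and therefore free. We put $\Lt = \Lambda \otimes_\CO \kt$. Since $M$ is a
$p$-group, the augmentation ideal $J \subset \kt[M]$ satisfies $J^c = 0$ for
some $c \ge 1$. The filtration
$$ \Lt \supset J \Lt \supset \ldots \supset J^c \Lt = 0 $$
is stable under $H$, and $M$ acts trivially on its graded pieces. We choose an
$\CO$-basis $e_1, \ldots, e_n$ for $\Lambda$ and integers
$0 \le a_j \le c-1$, such that $J^i \Lt$ is spanned by the images of those
$e_j$ with $a_j \ge i$.

Consider the matrices, in this basis, of the operators $h$ for $h \in H$ and
$m-1$ for $m \in M$. They have finitely many entries, all in $\CO$. We choose
$0<r_0<1$ so that $|b| \le r_0^c$ for every entry $b$ that is not a unit.
For $r \in [r_0,1]$ we define $v_r$ on $k[e_1, \ldots,e_n]$ by
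$$ \Big| \sum_\nu c_\nu e_1^{\nu_1} \ldots e_n^{\nu_n} \Big|_{v_r}
= \max_\nu \, |c_\nu| \, r^{a_1 \nu_1 + \ldots + a_n \nu_n}. $$
This weighted Gauss norm extends to an absolute value on $E$, and depends
continuously on $r$.

(i) For $h \in H$, the coefficient of $e_i$ in $h(e_j)$ is a non-unit whenever
$a_i < a_j$. So
$$ |h(e_j)|_{v_r} \le \max(r^{a_j},r^c) = |e_j|_{v_r}. $$
It follows that $|h(f)|_{v_r} \le |f|_{v_r}$ for all polynomials $f$.
Replacing $h$ by $h^{-1}$ gives equality. \\
(ii) Since $\Lambda$ is $G$-stable we have
$|g(e_j)|_{v_1} \le 1 = |e_j|_{v_1}$ for all $g \in G$. We conclude as
in (i). \\
(iii) For $m \in M$, the coefficient of $e_i$ in $m(e_j)-e_j$ is a non-unit
whenever $a_i \le a_j$. So
$|m(e_j)-e_j|_{v_r} \le \max(r^{a_j+1},r^c) = r |e_j|_{v_r}$.
If $r<1$ then the elements $f \in E^\times$ satisfying
\begin{equation}
\label{close}
|m(f) - f|_{v_r} \le r \, |f|_{v_r}
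\end{equation}
form a multiplicative group. This group contains the $e_j$ and $k^\times$, and
hence all monomials. By the definition of $v_r$ it contains all non-zero
polynomials. So~(\ref{close}) holds for all $f \in E$. Thus $m$ fixes $v_r$ and
acts trivially on $\kappa(v_r)$.
\end{Proof}

\subsection{A criterion}

\begin{Proposition}
\label{criterion}
Assume that $G$ is simple, and that it has a $p$-subgroup $M$ and a subgroup
$H$ such that \\
(i) $H$ normalises $M$ but does not centralise it, and \\
(ii) $H$ has no non-trivial quotient in $\CC$. \\
Then $E \not\subset K^\dagger$. In particular $\ed_\CC(E/K) \ge 2$.
\end{Proposition}
\begin{Proof}
By (i) the group $H$ is non-trivial. So by (ii) it is not in $\CC$. Hence $H$
is not solvable and $G$ is not in $\CC$.

Suppose that $E \subset K^\dagger$, and let $L$ and $F \subset EL$ be given by
Lemma~\ref{reduction}. We apply Lemma~\ref{lifting} to the extension $EL/E$
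and the path of Lemma~\ref{path}. This gives a connected set
$Y \subset \CV(EL)$. It is clear from the definitions that
$$ D_G(w) \subset D_G(w|_F) \quad \text{ and } \quad
I_G(w) \subset I_G(w|_F) $$
for all $w \in Y$. By Lemmas~\ref{path}(i) and~\ref{survive}, each group
$D_G(w|_F)$ contains $H$, and so is not solvable. Restriction to $F$ is
continuous. Lemma~\ref{curves} therefore shows that all elements of $Y$
restrict to one and the same $u \in \CV(F)$.

We now look at the two ends of the path. First let $w \in Y$ extend $v_1$.
Since $D_G(v_1) = G$, and $G$ has no non-trivial quotient in $\CC$, we may
apply Lemma~\ref{survive} with $G$ in place of $H$. We obtain
$$ D_G(u) = G. $$
Next let $w \in Y$ extend $v_{r_0}$. By Lemmas~\ref{path}(iii)
and~\ref{survive} we obtain
$$ 1 \not= [M,H] \subset I_G(u). $$
So by Lemma~\ref{inertiasolv} the non-abelian simple group $G$ has a
non-trivial solvable normal subgroup. This contradiction shows that
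$E \not\subset K^\dagger$. The last statement follows by
Remark~\ref{formal}(iii).
\end{Proof}

\subsection{The finite simple groups}

In this subsection $k=\C$ and $\CC = \sol$. We may then use any prime $p$, and
condition (ii) of Proposition~\ref{criterion} says that $H$ is perfect.
Let us call a finite group {\em obstructed} if, for some $p$, it has a perfect
subgroup that normalises but does not centralise a $p$-subgroup. A group
containing an obstructed subgroup is obstructed. Moreover if $M$ is a normal
$p$-subgroup of a group $Q$, and $Q/C_Q(M)$ is not solvable, then $Q$ is
obstructed: we take for $H$ the last term of the derived series of $Q$.

\medskip

\begin{ProofOf}{Theorem~\ref{thmB}}
By Proposition~\ref{criterion} it is enough to check that every non-abelian
simple group not listed in the theorem is obstructed. We use the classification
of finite simple groups.

Let $G$ be of Lie type in characteristic $p$. The groups of (twisted) rank
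one are listed in the theorem. If $Q$ is a proper parabolic subgroup then
$C_Q(O_p(Q)) \subset O_p(Q)$; see \cite{GLS}, \S\S2.6, 3.1. So $G$ is obstructed
as soon as it has a non-solvable proper parabolic subgroup. If the rank is at
least $3$ we take one whose Levi factor is irreducible of rank $2$. In rank $2$
there is a Levi factor involving
$$ \begin{array}{lcl}
\PSL_2(q) & \text{ for } & \PSL_3(q), \,\, \PSp_4(q), \,\, G_2(q), \,\,
{}^2F_4(q), \\
\PSL_2(q^2) & \text{ for } & \PSU_4(q), \,\, \PSU_5(q), \\
\PSL_2(q^3) & \text{ for } & {}^3D_4(q).
\end{array} $$
This leaves only the first row with $q \le 3$. Of the simple groups arising
there, $\PSp_4(3) \isom \PSU_4(2)$ is covered by the second row, and $G_2(3)$
has an obstructed subgroup $2^3 \cdot \PSL_3(2)$; see \cite{Atlas}. The others
are $\PSL_3(2) \isom \PSL_2(7)$, $\PSL_3(3)$, $\PSp_4(2)' \isom \PSL_2(9)$,
$G_2(2)' \isom \PSU_3(3)$ and ${}^2F_4(2)'$, all of which are listed.

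The alternating groups $A_5 \isom \PSL_2(5)$, $A_6 \isom \PSL_2(9)$ and $A_7$
are listed. The larger ones contain $A_8 \isom \PSL_4(2)$.

For the sporadic groups other than $M_{11}$, $M_{12}$ and $J_1$ we read off the
following obstructed subgroups from \cite{Atlas}.
$$ \begin{array}{l|l}
\text{group} & \text{subgroup} \\ \hline
M_{22} & 2^4 : A_6 \\
M_{23}, M_{24}, HS, McL, Co_1, Co_2, Co_3 & M_{22} \\
Fi_{22}, Fi_{23}, Fi_{24}', J_4, B & M_{22} \\
Ru, HN, {\mathbb M} & A_8 \\
J_2, J_3, Suz & 2^{1+4} : A_5 \\
O'N & 4^3 \cdot \PSL_3(2) \\
He & \PSp_4(4) \\
Ly & G_2(5) \\
Th & {}^3D_4(2)
\end{array} $$
This completes the proof.
\end{ProofOf}

\begin{Remark}
We do not claim that the groups listed in Theorem~\ref{thmB} admit a reduction
to one parameter, although by Klein's solution of the quintic this is so for
$A_5$. In particular our method says nothing about the general sextic or
septic.
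\end{Remark}

\section{Cubic surfaces}
\label{cubics}

\subsection{The lower bound}

In this subsection $k = \C$ and $\CC$ is the class of groups not involving
$A_5$. Let $K_0$ be the field generated by the twenty coefficients of the
general cubic form in four variables, and let $E_0$ be the field of definition
of the 27 lines. We compare $E_0/K_0$ with a generic equation for $W$, by means
of the cubic forms
$$ \begin{array}{rcl}
\Phi_\lambda(x,y,t,z) & = & y^2 z + 2 y t^2 - x^3
 - x (p_0 z^2 + p_1 t z + p_2 t^2) \\
& & \qquad - \, z (q_0 z^2 + q_1 t z + q_2 t^2)
\end{array} $$
where $\lambda = (p_0,p_1,p_2,q_0,q_1,q_2)$.

\begin{Proposition}[Shioda]
\label{shioda}
Let $U$ be the reflection representation of $W$. There are algebraically
independent generators $p_0, \ldots, q_2$ of $\C[U]^W$ such that the 27 lines
on the surface $\Phi_\lambda = 0$ generate $\C(U)$ over $\C(U)^W$.
\end{Proposition}
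\begin{Proof}
See \cite{Shioda1}, \S10, and \cite{Shioda2}. The first of these papers works
with the elliptic curve
$$ y^2 = x^3 + (p_0 + p_1 t + p_2 t^2) x + q_0 + q_1 t + q_2 t^2 + t^4 $$
and its 27 points of the form $(at+b,t^2+dt+e)$. On replacing $y$ by $y+t^2$
these become the lines on our surface, in the chart $z=1$.
\end{Proof}

\begin{Lemma}
\label{dominant}
The morphism $\Aff^6 \times \Mat_4 \to \Aff^{20} \, ; \,
(\lambda,g) \mapsto \Phi_\lambda \circ g$, to the space of cubic forms,
is dominant.
\end{Lemma}
\begin{Proof}
We show that the differential is surjective at the point where $g$ is the
identity and $\Phi_\lambda = y^2 z + 2 y t^2 - x^3 - z^3$. Its image is spanned
by the monomials
\begin{equation}
\label{monomials}
xz^2, \,\, xtz, \,\, xt^2, \,\, z^3, \,\, tz^2, \,\, t^2z
\end{equation}
together with the cubic forms in the Jacobian ideal
$$ (x^2, \,\, yz+t^2, \,\, yt, \,\, y^2-3z^2). $$
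A cubic monomial that is divisible by $y$, but not by $x^2$, is divisible by
$yz$, $yt$ or $y^2$. Working modulo the ideal we may therefore eliminate $y$.
The only remaining monomial that is neither divisible by $x^2$ nor listed
in~(\ref{monomials}) is $t^3 = t(yz+t^2) - z(yt)$, and this lies in the ideal.
\end{Proof}

\begin{ProofOf}{Theorem~\ref{thmA}}
Everything obtained in the three stages belongs to $K_0^\dagger$. This field is
Galois over $K_0$, and the lines are conjugate over $K_0$. So if one line were
defined over $K_0^\dagger$ then we would have $E_0 \subset K_0^\dagger$.
Suppose that this is so.

Let $V = U \oplus \Mat_4$, where $W$ acts trivially on the second summand.
We put $G = W^+$, $E = \C(V)$ and $K = E^G$. By Lemma~\ref{dominant}, sending
the general cubic form to $\Phi_\lambda \circ g$ defines an embedding
$K_0 \subset E^W \subset K$. The matrix $g$ is invertible and has entries in
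$K$. So Proposition~\ref{shioda} shows that $E = E_0 K$. By
Remark~\ref{formal}(ii) we deduce that $E \subset K^\dagger$.

On the other hand $W$ contains the Weyl group of type $D_5$. This is
$M \rtimes S_5$, where $M$ is the group of order $16$ that changes an even
number of signs of five co-ordinates. Both $M$ and $H = A_5$ act on $U$ with
determinant $1$, and so are subgroups of $G$. The group $H$ normalises $M$, does
not centralise it, and has no non-trivial quotient in $\CC$. Applying
Proposition~\ref{criterion} with $p=2$ gives $E \not\subset K^\dagger$.
This is a contradiction.

The final statement of the theorem follows by Remark~\ref{formal}(iii), since
$\CC$ contains all solvable groups.
\end{ProofOf}

\subsection{Upper bounds}

To see how close this is to the truth, we recall the classical device of
intersecting an invariant hypersurface with a line. Here $k$ may have any
characteristic.

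\begin{Lemma}
\label{upper}
Let $G$ be a non-abelian simple group, and $\rho : G \to \GL_{d+2}(k)$ a faithful
representation fixing an irreducible form $f$ of degree $2$, $3$ or $4$.
Then $\ed_\sol(E/K) \le d$ for every Galois extension $E/K$ with group $G$.
\end{Lemma}
\begin{Proof}
Let $X \subset \PP^{d+1}$ be the hypersurface $f=0$. It is irreducible and lies
in no hyperplane, and $\rho(G)$ contains no non-trivial scalars. So the points
of $X$ with non-trivial stabiliser form a proper closed subset $Z$. By Galois
descent the $K$-vector space
$$ N = \{ \, a \in E^{d+2} \mid g(a) = \rho(g)^{-1} a
\text{ for all } g \in G \, \} $$
satisfies $N \otimes_K E = E^{d+2}$. Since $K$ is infinite, $N$ is Zariski
dense in $E^{d+2}$. We may therefore choose $a,b \in N$, with $f(b) \not= 0$,
spanning a line that meets $X$ transversally and misses $Z$.

The polynomial $f(a+sb) \in K[s]$ is separable of degree at most $4$. Its
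splitting field $L$ is a solvable extension of $K$. Any root determines a point
$P \in X(EL) \setminus Z$ with $g(P) = \rho(g)^{-1} P$ for all $g \in G$. The
field $F$ generated over $k$ by the ratios of the co-ordinates of $P$ has
transcendence degree at most $d$, and $G$ acts faithfully on it. If $x \in F$
has trivial stabiliser, then $\prod_{g \in G} (s - g(x))$ has coefficients in
$F \cap L$ and splitting field $EL$.
\end{Proof}

\begin{Corollary}
(i) For the 27 lines on the general complex cubic surface we have
$2 \le \ed_\sol(E_0/K_0) \le 3$. \\
(ii) If $\charic(k)=2$ and $V$ is a faithful representation of $W^+$ over $k$,
then $\ed_\sol(k(V)/k(V)^{W^+}) = 2$.
\end{Corollary}
\begin{Proof}
(i) The lower bound is Theorem~\ref{thmA}. After adjoining a square root the
Galois group is $W^+$. This group has a representation of dimension $5$ fixing
an irreducible quartic form, the Burkhardt quartic \cite{Burkhardt}. We apply
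Lemma~\ref{upper} with $d=3$. \\
(ii) The lower bound is Proposition~\ref{criterion}, with $M$ and $H$ as in the
proof of Theorem~\ref{thmA}. We have $W^+ \isom \SU_4(2) \subset \GL_4(\F_4)$;
see \cite{Atlas}. This group fixes the form $x_1^3+x_2^3+x_3^3+x_4^3$.
We apply Lemma~\ref{upper} with $d=2$.
\end{Proof}

\begin{Remark}
The arguments of \S\ref{absvals} and Proposition~\ref{criterion}, with $p=2$,
make no distinction between characteristics $0$ and $2$. So part (ii) shows that
they cannot by themselves prove that three parameters are needed over $\C$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Berkovich}
V.G. Berkovich, {\em Spectral theory and analytic geometry over
non-Archimedean fields}, Math. Surveys Monogr. {\bf 33}, Amer. Math. Soc., 1990.

\bibitem{BR}
J. Buhler and Z. Reichstein, On the essential dimension of a finite group,
{\em Compositio Math.} {\bf 106} (1997), 159--179.

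\bibitem{Burkhardt}
H. Burkhardt, Untersuchungen aus dem Gebiete der hyperelliptischen
Modulfunctionen II, III, {\em Math. Ann.} {\bf 38} (1891), 161--224, and
{\bf 41} (1893), 313--343.

\bibitem{Atlas}
J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson,
{\em Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{DR}
A. Duncan and Z. Reichstein, Pseudo-reflection groups and essential dimension,
{\em J. London Math. Soc.} (2) {\bf 90} (2014), 879--902.

\bibitem{FKW1}
B. Farb, M. Kisin and J. Wolfson, The essential dimension of congruence covers,
{\em Compositio Math.} {\bf 157} (2021), 2407--2432.

\bibitem{FKW2}
B. Farb, M. Kisin and J. Wolfson, Modular functions and resolvent problems
(with an appendix by N. Harman), {\em Math. Ann.} {\bf 386} (2023), 113--150.

\bibitem{FW1}
B. Farb and J. Wolfson, Resolvent degree, Hilbert's 13th Problem and geometry,
{\em Enseign. Math.} {\bf 65} (2019), 303--376.

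\bibitem{FW2}
B. Farb and J. Wolfson, Essential dimension relative to branched covers of
degree at most $n$, arXiv:2510.22786.

\bibitem{GI}
O. Goldman and N. Iwahori, The space of $\mathfrak{p}$-adic norms,
{\em Acta Math.} {\bf 109} (1963), 137--177.

\bibitem{GLS}
D. Gorenstein, R. Lyons and R. Solomon, {\em The classification of the finite
simple groups, Number 3}, Math. Surveys Monogr. {\bf 40.3}, Amer. Math. Soc.,
1998.

\bibitem{Jordan}
C. Jordan, {\em Trait\'e des substitutions et des \'equations alg\'ebriques},
Gauthier-Villars, Paris, 1870.

\bibitem{Klein}
F. Klein, Sur la r\'esolution, par les fonctions hyperelliptiques, de
l'\'equation du vingt-septi\`eme degr\'e, de laquelle d\'epend la
d\'etermination des vingt-sept droites d'une surface cubique,
{\em J. Math. Pures Appl.} (4) {\bf 4} (1888), 169--176.

\bibitem{Neukirch}
J. Neukirch, {\em Algebraic number theory}, Grundlehren Math. Wiss. {\bf 322},
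Springer, 1999.

\bibitem{Pal}
A. P\'al, Solvable points on projective algebraic curves,
{\em Canad. J. Math.} {\bf 56} (2004), 612--637.

\bibitem{RY}
Z. Reichstein and B. Youssin, Essential dimensions of algebraic groups and a
resolution theorem for $G$-varieties (with an appendix by J. Koll\'ar and
E. Szab\'o), {\em Canad. J. Math.} {\bf 52} (2000), 1018--1056.

\bibitem{Shioda1}
T. Shioda, Construction of elliptic curves with high rank via the invariants of
the Weyl groups, {\em J. Math. Soc. Japan} {\bf 43} (1991), 673--719.

\bibitem{Shioda2}
T. Shioda, Weierstrass transformations and cubic surfaces,
{\em Comment. Math. Univ. St. Pauli} {\bf 44} (1995), 109--128.

\bibitem{Shukla}
A. Shukla, The finite-degree profile of essential dimension I: general theory
and characteristic prime to $|G|$, arXiv:2610.07508.

\end{thebibliography}

\end{document}
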